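\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ct}{\operatorname{Ct}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tp}{\mathrm{top}}

\title{The Range of Two Boundary Schur--Weyl Duality for $\mathfrak{q}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

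\begin{document}

\begin{abstract}
Let $M$ and $N$ be simple polynomial modules for the Lie superalgebra $\q(n)$, and let $V$ be the natural module. Zhu's two boundary affine Hecke--Clifford algebra, extended by the endomorphisms of $M$ and $N$, acts on $M\otimes N\otimes V^{\otimes d}$. We classify the pairs $(M,N)$ for which its image is the full centralizer of $\q(n)$ for every $d$. We also classify the pairs for which this holds for some $d$, or equivalently for all large $d$. The second list contains pairs with arbitrarily large tensor product multiplicities. We find the exact range of $d$ when $N$ has one row and $M$ is arbitrary, and when $M$ is the staircase of height $n$ and $N$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Schur--Weyl duality identifies the centralizer of $GL(V)$ on $V^{\otimes d}$ with the image of the group algebra of the symmetric group. Sergeev \cite{Sergeev} proved the corresponding statement for the Lie superalgebra $\q(n)$, where the symmetric group is extended by a Clifford algebra. Placing one more module beside $V^{\otimes d}$ leads to degenerate affine Hecke algebras, as shown by Arakawa--Suzuki \cite{AS} in Type A and by Hill--Kujawa--Sussan \cite{HKS} in Type Q. Placing two modules there leads to the two boundary algebras of Daugherty \cite{Daugherty} and Daugherty--Ram \cite{DR}. Those papers, and the version for $\mathfrak{gl}(n|m)$ in \cite{Zhu0}, treat pairs of rectangular highest weights, whose tensor products are multiplicity free.

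The Type Q two boundary algebra $\cH_d$ was introduced by Zhu \cite{Zhu}. It acts on $M\otimes N\otimes V^{\otimes d}$ and supercommutes with $\q(n)$. Her main result \cite[Theorem 1.5]{Zhu} concerns the staircase $M=L(n,n-1,\dots,1)$ and the single row $N=L(p)$, a pair from Bessenrodt's list of multiplicity-free products of Schur $P$-functions \cite{Bessenrodt}. It shows that each simple module of the centralizer restricts to an explicit simple module of the two boundary algebra, which is a weak form of Schur--Weyl duality. The proof passes through a classification theorem \cite[Section 4.4]{Zhu} that requires $n^2(n+1)^2+p^2(p+1)^2$ not to be a square. This excludes, for example, $(n,p)=(6,7)$.

In this article we study the full duality for arbitrary simple polynomial modules. Let $\Lambda_n$ be the set of strict partitions with at most $n$ parts. Fix $\alpha,\beta\in\Lambda_n$ and put
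\[
M=L(\alpha),\qquad N=L(\beta),\qquad W_d=M\otimes N\otimes V^{\otimes d},\qquad \cZ_d=\End_{\q(n)}(W_d).
\]
As in \cite[Section 2.4]{Zhu}, we adjoin the odd endomorphisms of $M$ and $N$, when they exist, and obtain
\[
\rho_d:\ \cH_d\otimes\End_{\q(n)}(M)\otimes\End_{\q(n)}(N)\longrightarrow\cZ_d .
\]
The module $W_d$ is semisimple. So if $\rho_d$ is surjective, the two actions are each other's full supercentralizers, and the simple $\cZ_d$-modules remain simple and pairwise nonisomorphic on restriction. Our first result is proved in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:gen}
For all $\alpha,\beta$ and $d$, the algebra $\cZ_d$ is generated by $\cZ_0\otimes1$ and the image of $\rho_d$. If $\rho_d$ is surjective, then so is $\rho_{d+1}$.
\end{theorem}

Thus there is a threshold $d_0\in\{0,1,2,\dots,\infty\}$ such that $\rho_d$ is surjective exactly when $d\geq d_0$. Call $\alpha\in\Lambda_n$ \emph{$n$-saturated} if no box can be added to it outside the first row without leaving $\Lambda_n$. This means that $\alpha$ is a staircase $(m,m-1,\dots,1)$ with $0\le m\le n$, or that its parts are $n$ consecutive positive integers. Call $(\alpha,\beta)$ \emph{elementary in rank $n$} if, possibly after interchanging the two partitions, $\beta=(p)$ with $p\geq0$, and either $p\le1$ or $\alpha$ is $n$-saturated. Write $\bar\alpha=(\alpha_2,\alpha_3,\dots)$. The following classification is proved in Section~\ref{sec:class}.

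\begin{theorem}\label{thm:class}
Let $\alpha,\beta\in\Lambda_n$.
\begin{enumerate}
\item The map $\rho_d$ is surjective for every $d\geq0$ if and only if $(\alpha,\beta)$ is elementary in rank $n$.
\item The map $\rho_d$ is surjective for some $d$ if and only if $(\bar\alpha,\bar\beta)$ is elementary in rank $n-1$. In that case $d_0\le\binom{\alpha_1+\beta_1}{2}+1$.
\end{enumerate}
\end{theorem}

Part (1) gives the full duality for Zhu's pair, for all $n$, $p$ and $d$. Part (2) shows that multiplicity freeness is not needed. Up to interchanging $\alpha$ and $\beta$, its pairs form three families: $\beta$ has at most one row and $\alpha$ is arbitrary; $\beta=(p,1)$ and $\alpha$ is arbitrary; or $\beta$ has two rows and $\bar\alpha$ is $(n-1)$-saturated.

In Section~\ref{sec:range} we compute the threshold for the first two families. We regard $\lambda/\alpha$ as a shifted skew diagram, and call it \emph{connected} if the diagonals that it meets are consecutive.

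\begin{theorem}\label{thm:row}
Let $\alpha\in\Lambda_n$ be arbitrary. Suppose that $\beta=(p)$ with $p\geq1$ and $d\geq0$, or that $\beta=(p,1)$ and $d\geq1$. Then $\rho_d$ fails to be surjective if and only if there is $\lambda\in\Lambda_n$ containing $\alpha$ such that $\lambda/\alpha$ has $|\beta|+d$ boxes, meets exactly $p$ diagonals, and is disconnected.

In particular, $d_0\le\binom{p-1}{2}+1$ for $\beta=(p)$ with $p\geq2$, whatever $\alpha$ and $n$ are. Equality holds if $\alpha=(m)$ with $m\geq p$ and $n\geq p$.
\end{theorem}

We can also keep Zhu's module $M$ and let $N$ vary.

\begin{theorem}\label{thm:stair}
Suppose that the parts of $\alpha$ are $n$ consecutive positive integers. Then $d_0=0$ if $\beta$ has at most one row, and $d_0=\infty$ if $\beta$ has at least three rows. If $\beta=(p,q)$ has two rows, then
\[
d_0=1+\max_{0\le i\le n-2}i(h-1-i),\qquad\text{where }h=\min\{q,p-2\}.
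\]
\end{theorem}

For the other members of the third family we do not determine $d_0$ exactly; there we have only Theorem~\ref{thm:class}. For an arbitrary pair, including those with $d_0=\infty$, Corollary~\ref{cor:generic} shows that the image of $\rho_d$ contains every block whose highest weight is large enough.

The proof of Theorem~\ref{thm:gen} filters orbit sums of permutations by the size of their support. This is the method behind Olshanski's centralizer theorem (see \cite{OV}), whose spin version is due to Vershik--Sergeev \cite{VS}. Orbit sums for a product of two symmetric groups are studied in \cite{MR}. Formula \eqref{eq:seminormal} below is the familiar one from the seminormal form \cite{Nazarov,HKS}. From \cite{Zhu} we use only the action and the eigenvalues of the Casimir tensor.

\section{Centralizing Actions}

\subsection{Polynomial modules for $\q(n)$}
All algebras and modules are $\mathbb Z_2$-graded over $\C$, tensor products carry the usual signs, and brackets are superbrackets. Homomorphisms may be odd, and we do not distinguish a module from its parity shift. The Lie superalgebra $\q=\q(n)$ acts on $V=\C^{n|n}$ and has the basis
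\[
e_{ij}=\begin{bmatrix}E_{ij}&0\\0&E_{ij}\end{bmatrix},\qquad f_{ij}=\begin{bmatrix}0&E_{ij}\\E_{ij}&0\end{bmatrix}\qquad(1\le i,j\le n).
\]
The odd Casimir tensor $\Omega=\sum_{i,j}(e_{ij}\otimes f_{ji}-f_{ij}\otimes e_{ji})$ is $\q$-invariant. The algebra $\End_\q(V)$ is generated by the odd map $c=\left[\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right]$. We write $\Cl_m$ for the Clifford algebra on $m$ generators, $\ell(\mu)$ for the number of parts of $\mu$, and $\square$ for the partition $(1)$.

Row $i$ of the shifted diagram of $\mu$ starts in column $i$. The \emph{content} of a box is its column minus its row. Let $m_j(\mu)$ be the number of boxes of content $j\geq0$. Strict partitions correspond in this way to the eventually zero sequences with $m_j-m_{j+1}\in\{0,1\}$. For $\alpha\subset\lambda$, let $\Ct(\lambda/\alpha)$ be the set of contents of $\lambda/\alpha$, and call its maximal intervals \emph{components}. A \emph{strip} is a skew diagram with distinct contents. The rule
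\begin{equation}\label{eq:layer}
m_j(\alpha^*)=\min\{m_j(\lambda),\,m_j(\alpha)+1\}
\end{equation}
defines a strict partition $\alpha^*\subset\lambda$. It is the only one for which $\alpha^*/\alpha$ is a strip with content set $\Ct(\lambda/\alpha)$.

We use three known facts.

\smallskip
\noindent(F1) \cite{Sergeev}, \cite[Chapter 3]{CW}. The module $V^{\otimes k}$ is semisimple, and its constituents are the $L(\mu)$ with $\mu\in\Lambda_n$ and $|\mu|=k$. The character of $L(\mu)$ is $2^{\lceil\ell(\mu)/2\rceil}P_\mu$, where $P_\mu$ is the Schur $P$-polynomial in $n$ variables. The algebra $\End_\q L(\mu)$ is $\C$ or $\Cl_1$ according as $\ell(\mu)$ is even or odd. The algebra $\End_\q(V^{\otimes k})$ is generated by the signed permutations and the copies $c_1,\dots,c_k$ of $c$.

\smallskip
\noindent(F2) \cite[III.8]{Macdonald}. Write $P_\alpha P_\beta=\sum_\gamma f^\gamma_{\alpha\beta}P_\gamma$. For $p\geq1$, the coefficient $f^\gamma_{\alpha,(p)}$ is $2^{j-1}$ if $\gamma/\alpha$ is a strip with $p$ boxes and $j$ components, and is zero otherwise. In particular, the constituents of $L(\mu)\otimes V^{\otimes j}$ are the $L(\lambda)$ with $\mu\subset\lambda\in\Lambda_n$ and $|\lambda|=|\mu|+j$.

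\smallskip
\noindent(F3) \cite[Section 3.2]{Zhu}. On a summand $L(\gamma)$ of $L(\alpha)\otimes L(\beta)$, the operator $\Omega^2$ is the scalar $\frac13\sum_i(\gamma_i^3-\alpha_i^3-\beta_i^3)$.

\smallskip
Since $L(\nu)$ occurs in $L(\nu_1)\otimes V^{\otimes(|\nu|-\nu_1)}$, it follows from (F2) that, for any polynomial module $W$,
\begin{equation}\label{eq:diag}
L(\lambda)\text{ occurs in }L(\alpha)\otimes L(\nu)\otimes W\quad\Longrightarrow\quad\nu_1\le|\Ct(\lambda/\alpha)| .
\end{equation}

\subsection{Reduced centralizers}
It is convenient to split off the Clifford factors of a centralizer. Recall from \cite{Wall} that a finite dimensional simple superalgebra $K$ has supercenter $\C$, and that tensor products of such algebras are simple. Moreover, any superalgebra containing $K$ as a unital subalgebra is the tensor product of $K$ and its supercentralizer.

Let $\A_\mu$ be the image of $U(\q)$ in $\End_\C L(\mu)$. It is simple, and $\End_\C L(\mu)=\End_\q L(\mu)\otimes\A_\mu$. For a list $\boldsymbol\mu=(\mu^1,\dots,\mu^r)$ of elements of $\Lambda_n$, let $R(\boldsymbol\mu)$ be the supercentralizer of the diagonal image of $U(\q)$ in $\A_{\mu^1}\otimes\dots\otimes\A_{\mu^r}$. It contains the isotypic projections $1_\lambda$ of $\bigotimes_iL(\mu^i)$ as central idempotents. We call $R(\boldsymbol\mu)_\lambda=1_\lambda R(\boldsymbol\mu)$ the \emph{block} of $\lambda$. The algebra $R(\boldsymbol\mu)$ also contains the operators $\Omega_{ij}=-\Omega_{ji}$ given by $\Omega$ in factors $i$ and $j$. Invariance of $\Omega$ gives
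\begin{equation}\label{eq:braid}
[\Omega_{ij},\Omega_{il}+\Omega_{jl}]=0\qquad(i,j,l\text{ distinct}).
\end{equation}

\begin{lemma}\label{lem:fusion}
The nonzero blocks of $R(\boldsymbol\mu)$ are simple, and the following hold.
\begin{enumerate}
\item $\End_\q\big(\bigotimes_iL(\mu^i)\big)=\big(\bigotimes_i\End_\q L(\mu^i)\big)\otimes R(\boldsymbol\mu)$.
\item If $1_\gamma$ is an isotypic projection of the first $j$ factors, then
\[
1_\gamma R(\boldsymbol\mu)1_\gamma=R(\mu^1,\dots,\mu^j)_\gamma\otimes R(\gamma,\mu^{j+1},\dots,\mu^r).
\]
For $l>j$, the operator $\sum_{i\le j}\Omega_{il}$ corresponds to the Casimir operator of $L(\gamma)$ and $L(\mu^l)$ in the second factor.
\item $\dim R(\alpha,\beta)_\gamma=(f^\gamma_{\alpha\beta})^2\,2^{\ell(\alpha)+\ell(\beta)-\ell(\gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the factorization of $\End_\C L(\mu)$. The simple algebra $1_\gamma(\A_{\mu^1}\otimes\dots\otimes\A_{\mu^j})1_\gamma$ contains the image $\A_\gamma$ of $U(\q)$, so it equals $R(\mu^1,\dots,\mu^j)_\gamma\otimes\A_\gamma$. This shows that blocks are simple. Tensoring with the other factors and taking supercentralizers gives (2). Part (3) follows from (1) and (F1).
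\end{proof}

We refer to part (2), applied to any set of factors, as \emph{fusing} those factors.

\begin{lemma}\label{lem:strip}
Let $\gamma/\alpha$ be a strip with $p\geq1$ boxes. The block $R(\alpha,(p))_\gamma$ is generated by $\Omega$ if and only if the strip is connected. If $\Ct(\gamma/\alpha)=\{u,\dots,u+p-1\}$, then $\Omega^2=up(u+p)$ on this block. If moreover $u=0$, the block is $\C$ and $\Omega=0$ on it.
\end{lemma}

\begin{proof}
Suppose the strip has $j$ components. By Lemma~\ref{lem:fusion}(3), the block has dimension $2^{2j-2}$ or $2^{2j-1}$ according as $0$ is or is not a content. The element $\Omega$ is odd and has scalar square, so it generates a subalgebra of dimension at most $2$. In the connected case (F3) gives $3\Omega^2=(u+p)^3-u^3-p^3$. All the claims follow.
\end{proof}

For two factors equal to $V$ we write $\tau_{ij}=\Omega_{ij}$. Then $\tau_{ij}=(c_j-c_i)(i\,j)$ by \cite[Section 2.3]{Zhu}. Since $c_j-c_i$ supercommutes with $R(\boldsymbol\mu)$, we obtain
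\begin{equation}\label{eq:tau}
\tau_{ij}^2=2,\qquad\tau_{ij}\,u=(-1)^{|u|}u^{(ij)}\tau_{ij}\qquad(u\in R(\boldsymbol\mu)\text{ homogeneous}),
\end{equation}
where $u^{(ij)}$ is $u$ with the two factors interchanged. So supercommuting with $\tau_{ij}$ is the same as being fixed by $(i\,j)$.

Put $\cS_m=R(\square^m)$. By (F1), it is spanned by monomials in the $\tau_{ij}$. Two monomials with the same underlying permutation are proportional, because their ratio lies in $\Cl_m\cap\cS_m=\C$.

\subsection{Generating the centralizer}\label{sec:gen}
Put $R_d=R(\alpha,\beta,\square^d)$, and let $\cP_d$ be the set of $\lambda$ labelling its nonzero blocks. Let $b=|\beta|$ and $k=b+d$, and label the $d$ copies of $V$ by $D=\{b+1,\dots,k\}$. Define
\[
z=\Omega_{M,N},\qquad x_i=\Omega_{M,i},\qquad y_i=\Omega_{N,i}\qquad(i\in D).
\]
Let $B_d^\circ\subset R_d$ be generated by the $x_i$, $y_i$ and $\tau_{ij}$, and let $B_d$ be generated by $B_d^\circ$ and $z$.

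The generators of $\cH_d$ act as the permutations and Clifford generators on $V^{\otimes d}$, together with $z$, $x_{b+1}$, and the sums $x_i+y_i+\sum_{j\in D,\,j<i}\tau_{ji}$ \cite[Section 2.3]{Zhu}. For $d=0$ the only generator is the one acting as $z$. Therefore, with $E=\End_\q M\otimes\End_\q N\otimes\Cl_d$,
\[
\cZ_d=E\otimes R_d,\qquad\operatorname{im}\rho_d=E\otimes B_d .
\]
We say that $\lambda\in\cP_d$ is \emph{covered} if $(R_d)_\lambda\subset B_d$. Thus $\rho_d$ is surjective if and only if every $\lambda\in\cP_d$ is covered.

We will also use the algebra $\cR=R(\alpha,\square^k)$, with its subalgebra $\cS=\cS_k$ and its elements
\[
X_i=\Omega_{M,i},\qquad Y_i=\sum_{j\neq i}\tau_{ji}\qquad(1\le i,j\le k).
\]
In $\cR$, the symbol $1_\nu$ with $|\nu|\le k$ denotes the isotypic projection of the first $|\nu|$ copies of $V$. Fusing the first $b$ copies gives
\begin{equation}\label{eq:corner}
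1_\beta\cR1_\beta=(\cS_b)_\beta\otimes R_d .
\end{equation}
Let $T=\cR^{\fS_k}$ be the supercentralizer of $\cS$. Then $T1_\beta=1\otimes T_d$ for a subalgebra $T_d\subset R_d$. It commutes with the isotypic projections $1_\kappa$ of $N\otimes V^{\otimes d}$.

\begin{lemma}\label{lem:span}
We have $R_d=B_d^\circ R_0=R_0B_d^\circ$ and $R_d=B_d^\circ T_d=T_dB_d^\circ$, where products denote linear spans. The algebra $T$ is generated by the sums $\sum_{i=1}^kw(X_i,Y_i)$, where $w$ runs over words in two letters.
\end{lemma}

\begin{proof}
Let $J=\{1,\dots,b\}$, and let $I$ be a set of $|\alpha|$ further indices. Work in $\cS_{|\alpha|+k}$, with factors labelled by $I\cup J\cup D$. Fusing $I$ to $\alpha$ and $J$ to $\beta$ maps the algebra of $\fS_I\times\fS_J$-invariants onto $R_d$. This map sends $\sum_{i\in I}\tau_{il}$ to $x_l$ and $\sum_{i\in J}\tau_{il}$ to $y_l$.

Let $F_s$ be the span of the orbit sums of monomials involving at most $s$ indices from $I\cup J$. By averaging, every invariant linear combination of such monomials lies in $F_s$. Up to a scalar, and without introducing new indices, any monomial can be rewritten as
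\[
m=m_D\prod_{l\in D}\big(\tau_{i_{l1}l}\cdots\tau_{i_{lr_l}l}\big)\,m_0 .
\]
Here $m_D$ involves only $D$, and $m_0$ accounts for the cycles of the underlying permutation that miss $D$. The indices $i_{lj}\in I\cup J$ are distinct from one another and from the indices of $m_0$.

Suppose $m$ involves $s$ indices from $I\cup J$. In the middle product, replace each $\tau_{il}$ by its sum over $i\in I$ or over $i\in J$, according to where $i$ lies. Replace $m_0$ by its orbit sum. The result is an invariant whose image lies in $B_d^\circ R_0$. When it is expanded, the terms in which the $s$ indices stay distinct add up to a positive multiple of the orbit sum of $m$. The other terms add up to an element of $F_{s-1}$. Induction on $s$ gives $R_d=B_d^\circ R_0$.

If we sum $m_0$ over $\fS_I\times\fS_{J\cup D}$ instead, the extra terms involve fewer than $s$ indices from $I\cup J$. This gives $R_d=B_d^\circ T_d$. Since $m_0$ supercommutes with the other factors of $m$, the same argument works in the opposite order.

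For the last claim, $T$ is the image of the $\fS_I\times\fS_k$-invariants under fusing $I$. Filter these by the total number of indices. Up to a scalar, a monomial is a product of a monomial in $I$ and of cycles $\tau_{i_1l}\cdots\tau_{i_rl}$ with $1\le l\le k$, all on disjoint sets of indices. Replace the first factor by its orbit sum, whose image lies in $R(\alpha)=\C$. Replace each cycle by the invariant representing $\sum_lw(X_l,Y_l)$, where the $j$th letter of $w$ is $X$ if $i_j\in I$ and $Y$ otherwise. The product is a positive multiple of the original orbit sum plus terms with fewer indices, and induction applies again.
\end{proof}

Taking one of the two partitions to be empty shows that $R(\mu,\square^d)$ is generated by its Casimir operators for every $\mu$. In particular,
\begin{equation}\label{eq:onebdry}
R(\beta,\square^d)\subset B_d^\circ .
\end{equation}

\begin{lemma}\label{lem:ideal}
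The following hold.
\begin{enumerate}
\item If $\mu\in\cP_d$ is covered, then so is every $\lambda\in\cP_{d'}$ containing $\mu$.
\item Let $\beta\subset\kappa\in\Lambda_n$ with $|\kappa|=k$. If $T_d1_\kappa\subset B_d$, then every $\lambda\in\Lambda_n$ with $f^\lambda_{\alpha\kappa}>0$ is covered.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the idempotent $1_\mu\in R_d\subset R_{d'}$ commutes with $R_0$, and $R_01_\mu\subset B_{d'}$. By Lemma~\ref{lem:span},
\[
R_{d'}1_\mu R_{d'}=B^\circ_{d'}(R_01_\mu)B^\circ_{d'}\subset B_{d'} .
\]
By (F2), this ideal is the sum of the blocks $\lambda\supset\mu$. The proof of (2) is the same, with $T_d$ and $1_\kappa$ in place of $R_0$ and $1_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The first claim follows from $R_d=B_d^\circ R_0$. The second follows from Lemma~\ref{lem:ideal}(1), since every member of $\cP_{d+1}$ contains a member of $\cP_d$.
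\end{proof}

\section{Classifying the pairs that admit a duality}\label{sec:class}

\subsection{Duality in all degrees}

\begin{proof}[Proof of Theorem~\ref{thm:class}(1)]
By Theorem~\ref{thm:gen}, we must decide when $R_0=\C[z]$. Suppose this holds. Then every block has dimension at most $2$. The block of $\alpha+\beta$ is nonzero, and has dimension at least $2^{\min\{\ell(\alpha),\ell(\beta)\}}$ by Lemma~\ref{lem:fusion}(3). So we may assume $\beta=(p)$.

If $\alpha$ is not $n$-saturated, a box can be added in some row $i\geq2$, and its content is $\alpha_i\le\alpha_1-2$. If also $p\geq2$, add that box and $p-1$ boxes in the first row. This gives a disconnected strip, contrary to Lemma~\ref{lem:strip}. Hence the pair is elementary.

Conversely, let the pair be elementary, with $\beta=(p)$. The case $p=0$ is trivial. We claim that $\gamma/\alpha$ is connected for all $\gamma\in\cP_0$. This is clear for $p=1$, so let $\alpha$ be $n$-saturated. Add the boxes of $\gamma/\alpha$ one at a time. The first box added from any given component is already addable to $\alpha$, because its upper and left neighbors have contents adjacent to its own. So every component contains the content $\alpha_1$, which proves the claim.

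By Lemma~\ref{lem:strip}, each block is generated by $z$. The eigenvalue $up(u+p)$ of $z^2$ determines $u$, and hence $\gamma$. So each $1_\gamma$ is a polynomial in $z^2$, and $R_0=\C[z]$.
\end{proof}

\begin{remark}
Surjectivity is stronger than the weak duality. Take $\alpha=\beta=(2)$, $n\geq2$ and $d=0$. The image of $\rho_0$ contains the block $(4)$. In the block $(3,1)$ it is a copy of $\Cl_3$ inside $\Cl_4$. Both simple $\cZ_0$-modules remain simple on restriction, but $\rho_0$ is not surjective.
\end{remark}

\subsection{Duality in large degrees}
Assume that $\alpha$ and $\beta$ are nonempty, and put $r=\alpha_1+\beta_1$. Let $\mathfrak l=\q(1)\oplus\q(n-1)\subset\q(n)$. Write $R_d^{(1)}$ for the algebra $R((\alpha_1),(\beta_1),\square^d)$ in rank $1$, and $\bar R$ for the algebra $R(\bar\alpha,\bar\beta)$ in rank $n-1$. We mark their Casimir operators in the same way.

\begin{lemma}\label{lem:top}
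The sum of the blocks of $R_d$ with $\lambda_1=r+d$ is isomorphic to $R_d^{(1)}\otimes\bar R$. These blocks are labelled by the partitions $(r+d,\sigma)$ with $\bar R_\sigma\neq0$. The projection onto their sum sends
\[
x_i\mapsto x_i^{(1)}\otimes1,\quad y_i\mapsto y_i^{(1)}\otimes1,\quad\tau_{ij}\mapsto\tau_{ij}^{(1)}\otimes1,\quad z\mapsto z^{(1)}\otimes1+1\otimes\bar z .
\]
\end{lemma}

\begin{proof}
Let $W^\tp$ denote the eigenspace of $e_{11}$ in $W$ with the largest eigenvalue. By the PBW theorem, $L(\mu)^\tp$ is the simple $\mathfrak l$-module of highest weight $\mu$. The image of $U(\mathfrak l)$ on it is the simple algebra $\A_{(\mu_1)}\otimes\A_{\bar\mu}$. Restriction identifies $\End_\q L(\mu)$ with $\End_{\mathfrak l}L(\mu)^\tp$, since both are the endomorphisms of the highest weight space over the Cartan subalgebra.

Hence restriction maps $\cZ_d$ onto $\End_{\mathfrak l}(W_d^\tp)$, and its kernel is the sum of the blocks with $\lambda_1<r+d$. Now $W_d^\tp=M^\tp\otimes N^\tp\otimes(V^\tp)^{\otimes d}$, and $\q(n-1)$ acts trivially on $V^\tp$. As in Lemma~\ref{lem:fusion}(1), we get $\End_{\mathfrak l}(W_d^\tp)=E\otimes R_d^{(1)}\otimes\bar R$. Taking supercentralizers of $E$ gives the isomorphism.

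Each term of $\Omega$ outside $\mathfrak l\otimes\mathfrak l$ has a factor $e_{1j}$ or $f_{1j}$ with $j>1$, and such a factor kills the top space. This gives the formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(2)]
If $\alpha$ or $\beta$ is empty, the claim follows from part (1). Otherwise we use Lemma~\ref{lem:top}. The image of $B_d$ lies in $R_d^{(1)}\otimes\C[\bar z]$. So $B_d=R_d$ forces $\bar R=\C[\bar z]$, and $(\bar\alpha,\bar\beta)$ is elementary in rank $n-1$ by part (1).

Conversely, suppose $\bar R=\C[\bar z]$, and first take $d=1$. In rank one, $\A_{(\alpha_1)}\otimes\A_{(\beta_1)}\otimes\A_\square$ is the Clifford algebra on three anticommuting copies $f_M,f_N,f_V$ of $f_{11}$, with squares $\alpha_1,\beta_1,1$. The algebra $R_1^{(1)}$ is the supercentralizer of the nonisotropic vector $f_M+f_N+f_V$. It is therefore generated by the orthogonal complement of that vector, which has the basis
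\[
x^{(1)}=\alpha_1f_V-f_M,\qquad y^{(1)}=\beta_1f_V-f_N .
\]
So the image of $B_1$ contains $R_1^{(1)}\otimes1$. It then contains $1\otimes\bar z$, and is all of $R_1^{(1)}\otimes\bar R$.

Every $\gamma\in\cP_0$ has $\gamma_1\le r$. By Lemma~\ref{lem:strip} with $p=1$, the eigenspace of $(x+y)^2$ for the eigenvalue $r(r+1)$ is thus the sum of the isotypic components with $\lambda_1=r+1$. The projection onto it lies in $B_1$. Hence every partition $(r+1,\sigma)$ with $\bar R_\sigma\neq0$ is covered.

Now let $\lambda\in\cP_d$ with $\lambda_1>r$. Let $\bar V$ be the natural module of $\q(n-1)$. The span of the $e_{j1},f_{j1}$ with $j>1$ is a copy of $\bar V$, and it generates $L(\mu)$ from $L(\mu)^\tp$. So every $\q(n-1)$-constituent of $W_d$, and in particular $L(\bar\lambda)$, occurs in some $L(\bar\alpha)\otimes L(\bar\beta)\otimes\bar V^{\otimes j}$. By (F2), $\bar\lambda$ contains some $\sigma$ with $\bar R_\sigma\neq0$. Then $\lambda\supset(r+1,\sigma)$, and $\lambda$ is covered by Lemma~\ref{lem:ideal}(1).

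Finally, if $d>\binom r2$, then every $\lambda\in\cP_d$ has $|\lambda|\geq r+d>\binom{r+1}2$. Since $\lambda$ is strict, this forces $\lambda_1>r$.
\end{proof}

\section{The exact range of the duality}\label{sec:range}

\subsection{Two families of covered blocks}
Let $d\geq1$, and work in $\cR$. Using \eqref{eq:corner}, let
\[
G=\cS\,\big((\cS_b)_\beta\otimes B_d\big)\,\cS .
\]
By \eqref{eq:onebdry}, $1_\beta\cS1_\beta\subset(\cS_b)_\beta\otimes B_d$. Hence $G$ is closed under multiplication and $1_\beta G1_\beta=(\cS_b)_\beta\otimes B_d$. It is a graded $\cS$-bimodule, so it is $\fS_k$-stable by \eqref{eq:tau}.

Put $X=X_k$, $Y=Y_k$ and $Z=\sum_iX_i$. The elements $X$ and $Y$ supercommute with $\cS_{k-1}$, and $Z$ supercommutes with $\cS$. The products $1_\beta X$, $1_\beta Y$ and $1_\beta Z$ lie in $1\otimes B_d$. Also $1_\nu\in\cS_{|\nu|}1_\beta\cS_{|\nu|}$ whenever $\nu\supset\beta$. It follows that
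\begin{equation}\label{eq:inG}
1_\kappa,\quad1_\kappa Z,\quad1_\nu w(X,Y)\ \in G
\end{equation}
for all words $w$ and all $\kappa,\nu\supset\beta$ with $|\kappa|=k$ and $|\nu|=k-1$.

Suppose that such a $\kappa$ satisfies
\begin{equation}\label{eq:crit}
1_\kappa\,w(X,Y)\,1_\kappa\in G\qquad\text{for all words }w .
\end{equation}
Summing over conjugates and using Lemma~\ref{lem:span} gives $T1_\kappa\subset G$, and so $T_d1_\kappa\subset B_d$. By Lemma~\ref{lem:ideal}(2), every $\lambda$ with $f^\lambda_{\alpha\kappa}>0$ is then covered.

\begin{prop}\label{prop:corner}
Let $\kappa\in\Lambda_n$ with $|\kappa|=k$. Suppose that every strict partition obtained by removing one box from $\kappa$ contains $\beta$. Then every $\lambda\in\Lambda_n$ with $f^\lambda_{\alpha\kappa}>0$ is covered.
\end{prop}

\begin{proof}
We have $1_\kappa=\sum_\nu1_\kappa1_\nu$, summed over those partitions. So \eqref{eq:crit} follows from \eqref{eq:inG}.
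\end{proof}

\begin{cor}\label{cor:generic}
For arbitrary $\alpha$ and $\beta$, a partition $\lambda\in\cP_d$ is covered whenever $\lambda_i>\alpha_i+\beta_i$ for all $i\le\ell(\beta)$.
\end{cor}

\begin{proof}
We may assume that $\beta$ is nonempty. Proposition~\ref{prop:corner} with $\kappa=\beta+(1^{\ell(\beta)})$ shows that $\alpha+\kappa$ is covered. Now apply Lemma~\ref{lem:ideal}(1).
\end{proof}

The next result allows one removable box of $\kappa$ to lie inside $\beta$. Unlike Proposition~\ref{prop:corner}, it depends on the generator $z$.

\begin{prop}\label{prop:two}
Let $\beta=(p,q)$ have two rows, let $d=1$, and let $\kappa\in\Lambda_n$. Suppose that either
\begin{enumerate}
\item[(i)] $q=1$ and $\kappa=(p+1,1)$, or
\item[(ii)] $\alpha$ is $n$-saturated, and $\kappa$ is $(p+1,q)$ or $(p,q+1)$.
\end{enumerate}
Then every $\lambda\in\Lambda_n$ with $f^\lambda_{\alpha\kappa}>0$ is covered.
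\end{prop}

\begin{proof}
We verify \eqref{eq:crit}. By Proposition~\ref{prop:corner}, we may assume that $\kappa$ has two removable boxes. Removing them gives $\beta$ and a second partition $\mu$. Put $\nu=\beta\cap\mu$. Let $s$ and $t$ be the contents of $\mu/\nu$ and $\kappa/\mu$. Thus $(s,t)=(p,q-1)$ or $(s,t)=(q,p-1)$. In both cases $s\geq1$ and $|s-t|\geq2$.

Apart from $\kappa$, at most two members of $\Lambda_n$ arise by adding a box to $\mu$. One, say $\kappa^+$, adds a box of content $s+1$. The other, say $\kappa^0$, starts a third row; it does not exist in case (i). Neither contains $\beta$. Define
\[
e=1_\mu1_\kappa,\qquad e'=1_\beta1_\kappa=1_\kappa-e,\qquad g_+=1_\mu1_{\kappa^+},\qquad g_0=1_\mu1_{\kappa^0},\qquad g=g_++g_0=1_\mu-e,
\]
where the idempotent of a missing partition is zero. By Lemma~\ref{lem:strip}, $Y^2$ equals $t(t+1)$ on $e$ and $(s+1)(s+2)$ on $g_+$, and $Yg_0=0$. Also $g\cS G=G\cS g=0$. Put
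\[
\xi=eXe,\qquad\eta=gXe,\qquad\eta^*=eXg,\qquad\zeta=gXg .
\]
These elements supercommute with $\cS_{k-1}$. In case (ii), $X^2$ is a scalar, because $\alpha$ has only one addable box.

\smallskip
\emph{Step 1: $\xi\in G$.} Fusing twice gives $e\cR e=(\cS_{k-1})_\mu\otimes R(\mu,\square)_\kappa\otimes T1_\kappa$, and the middle factor is generated by $Y$. Hence $\xi=e(u_0+Yu_1)$, with $u_0\in T1_\kappa$ odd and $u_1\in T1_\kappa$ even. If $t=0$, as in case (i), then $eY=0$ and we take $u_1=0$.

For an element $u$ fixed by $\fS_{k-1}$, write $\Sigma(u)=\sum_{i=1}^ku^{(ik)}$. The elements $\Sigma(e)$ and $\Sigma(eY)$ are supercentral in the simple algebra $\cS1_\kappa$. The second is odd, so it is zero. The first has positive trace, so it is a nonzero multiple of $1_\kappa$. By \eqref{eq:inG}, $1_\kappa X1_\kappa\equiv\xi$ modulo $G$. Applying $\Sigma$ gives $1_\kappa Z\equiv\Sigma(e)u_0$, and so $u_0\in G$.

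If $t\neq0$, we are in case (ii). By \eqref{eq:braid}, $[X_i,X]=[X,\tau_{ik}]$ for $i<k$. Therefore $[Z,X]=2X^2+[X,Y]$, and applying $\Sigma$ gives $2Z^2=2kX^2+\Sigma([X,Y])$. On the other hand,
\[
1_\kappa[X,Y]1_\kappa\equiv[\xi,Y]=2t(t+1)\,eu_1\pmod G .
\]
Since $X^2$ is a scalar and $1_\kappa Z^2\in G$, we get $\Sigma(e)u_1\in G$. So $u_1\in G$, which completes the step.

\smallskip
\emph{Step 2: a quadratic relation.} Put $\tau=\tau_{k-1,k}$ and $X'=X_{k-1}=-\tau X\tau^{-1}$. By Step 1 and \eqref{eq:inG}, we have modulo $G$
\begin{equation}\label{eq:cong}
X1_\kappa\equiv\eta,\qquad1_\kappa X\equiv\eta^*,\qquad X'1_\kappa\equiv-\tau\eta\tau^{-1},\qquad1_\kappa X'\equiv-\tau\eta^*\tau^{-1}.
\end{equation}
Let $\cM=\cS g_+\eta G$. Among the partitions of size $k$ containing $\beta$, only $\kappa$ differs from $\kappa^+$ by moving one box. As $X$ commutes with the isotypic projections of $\cS_{k-1}$, this gives $1_{\kappa^+}XG\subset\cM$. Conjugating by $\tau$ gives $1_{\kappa^+}X'G\subset\cM$.

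By \eqref{eq:braid} and \eqref{eq:tau},
\[
XX'+X'X=(X-X')\tau .
\]
Multiply this on the right by $e'$, and on the left by $g_+$ or by $1_\kappa$. Since $e'$ and $Xe'$ lie in $G$ and $\eta e'=0$, the term $X'X$ and the right hand side contribute elements of $\cM$ or of $G$, respectively. Applying \eqref{eq:cong} to the term $XX'$, we find
\begin{equation}\label{eq:quad}
K\tau\eta\tau^{-1}e'\in\mathcal N\qquad\text{for }(K,\mathcal N)=(g_+\zeta,\ \cM)\text{ and for }(K,\mathcal N)=(\eta^*,\ G).
\end{equation}
In both cases $\mathcal N$ is an $\cS$-bimodule, and $K=Kg$ is odd and supercommutes with $\cS_{k-1}$.

\smallskip
\emph{Step 3: $K\psi\eta\in\mathcal N$ for all $\psi\in g\,\C[Y]$.} Let $Y'=\sum_{i<k-1}\tau_{i,k-1}$. It anticommutes with $Y$, and $(Y')^2=s(s+1)$ on $1_\nu1_\mu$. From \eqref{eq:tau} we get $\tau Y'+Y\tau=2$, and hence $\tau(Y')^2-Y^2\tau=2(Y'-Y)$. Therefore
\begin{equation}\label{eq:seminormal}
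1_\nu1_\mu\,\tau\,1_\mu=\frac{2(Y'-Y)}{s(s+1)-Y^2}\,1_\nu1_\mu ,
\end{equation}
the denominator being invertible on $1_\mu$. It follows that
\[
e\tau^{-1}e'\tau e\,1_\nu=\big(e-\tfrac12(e\tau e)^2\big)1_\nu=\frac{\big((s-t)^2-1\big)\big((s+t+1)^2-1\big)}{(s-t)^2(s+t+1)^2}\,e1_\nu ,
\]
and this coefficient is nonzero. Multiplying \eqref{eq:quad} on the right by $\tau e1_\nu$ now gives $1_\nu K\tau\eta\in\mathcal N$. Put $\phi=g\,(s(s+1)-Y^2)^{-1}$. By \eqref{eq:seminormal},
\[
1_\nu\big(Y'K\phi\eta+KY\phi\eta\big)\in\mathcal N .
\]
Taking the bracket with $Y'$ shows that $1_\nu K\phi\eta\in\mathcal N$, and then $1_\nu KY\phi\eta\in\mathcal N$. The idempotent $1_\nu1_\mu$ generates $(\cS_{k-1})_\mu$ as an ideal, and $K\phi\eta$ and $KY\phi\eta$ supercommute with that algebra. So both elements lie in $\mathcal N$.

In case (i), $\phi$ and $Y\phi$ span $g\,\C[Y]$. In case (ii), that space is spanned by $\phi$, $Y\phi$ and $g$, because $\phi$ takes distinct nonzero values on $g_+$ and $g_0$. Here $X^2$ is a scalar, so $\zeta\eta=-\eta\xi$ and $\eta^*\eta=X^2e-\xi^2$. Thus $K\eta\in\mathcal N$ as well, which completes the step.

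\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:inG}, it is enough to prove $e\,w(X,Y)\,e\in G$. This element is a linear combination of products
\[
e\,\psi_0X\psi_1\cdots X\psi_m\,e,\qquad\psi_i\in(e+g_+)\,\C[Y].
\]
In case (i) this holds because $1_\mu=e+g_+$. In case (ii) we have $1_\mu\C[Y]=\C1_\mu+(e+g_+)\C[Y]$, and a factor $1_\mu$ between two letters $X$ produces the scalar $X^2$.

Fusion gives $g_+\cS g_+=\cS_{k-1}\C[Y]g_+$, so $g_+\cM=\C[Y]g_+\eta G$. By Steps 1 and 3, the space $eG+g_+\cM$ is stable under left multiplication by $(e+g_+)X$ and by $(e+g_+)\C[Y]$. It contains $e$. Hence each product above lies in $e(eG+g_+\cM)\subset G$.
\end{proof}

\subsection{When $M$ is arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
By \eqref{eq:diag}, $|\Ct(\lambda/\alpha)|\geq p$ for every $\lambda\in\cP_d$. Let $\alpha^*$ be as in \eqref{eq:layer}.

\smallskip
\emph{Blocks with more than $p$ diagonals.} We show that these are covered. If $\beta=(p)$, choose $\mu$ with $\alpha\subset\mu\subset\alpha^*$ and $|\mu/\alpha|=p+1$. Then $\mu$ is covered, by (F2) and Proposition~\ref{prop:corner} with $\kappa=(p+1)$. So $\lambda$ is covered.

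If $\beta=(p,1)$, choose $\gamma\in\cP_0$ contained in $\lambda$. We can add a box to $\gamma$ to obtain $\mu\subset\lambda$ with $|\Ct(\mu/\alpha)|>p$. Indeed, any box will do if $|\Ct(\gamma/\alpha)|>p$, and otherwise we take one from $\gamma\cup\alpha^*$.

Consider the simple algebra $R(\alpha,\square^{p+2})_\mu$, which is generated by $\cS_{p+2}$ and $X_{p+2}$. In it $1_{(p,1)}\neq0$ because $\mu\supset\gamma$, and $1_{(p+1)}\neq0$ by (F2). If $1_{(p+1,1)}$ vanished there, then $1_{(p+1)}=1_{(p+2)}$ would commute with all the generators. It would be a central idempotent different from $0$ and $1$, which is impossible. Hence $f^\mu_{\alpha,(p+1,1)}>0$. By Proposition~\ref{prop:two}(i), $\mu$ is covered, and so is $\lambda$.

\smallskip
\emph{Blocks with exactly $p$ diagonals.} Let $\alpha\subset\lambda\in\Lambda_n$, with $|\lambda/\alpha|=|\beta|+d$ and $|\Ct(\lambda/\alpha)|=p$. We compute $R(\alpha,(p),\bar\beta,\square^d)_\lambda$ in two ways.

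When the first two factors are fused, only $\alpha^*$ contributes. When $(p)$ and $\bar\beta$ are fused, a contributing partition $\nu$ has $\nu_1\le p$ by \eqref{eq:diag}. So the strip $\nu/\bar\beta$ has contents $0,\dots,p-1$, which means that $\nu=\beta$. By Lemma~\ref{lem:strip}, $R((p),\bar\beta)_\beta=\C$, and the Casimir operator of these two factors vanishes on our block. The same argument shows that the Casimir operator of $L(p)$ and any copy of $V$ vanishes there. We conclude that
\begin{equation}\label{eq:frozen}
(R_d)_\lambda=R(\alpha,(p))_{\alpha^*}\otimes R(\alpha^*,\bar\beta,\square^d)_\lambda ,
\end{equation}
with
\[
x_i=1\otimes x_i^*,\qquad y_i=1\otimes y_i^*,\qquad\tau_{ij}=1\otimes\tau_{ij},\qquad z=\Omega\otimes1+1\otimes z^* .
\]
Here stars denote the operators for the pair $(\alpha^*,\bar\beta)$. Since $\bar\beta$ is empty or a single box, the right side of \eqref{eq:frozen} is nonzero. So $\lambda\in\cP_d$.

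If $\bar\beta$ is empty, then $z^*=0$, and we put $z_1=z$. If $\bar\beta=\square$, then $d\geq1$ and $z^*=-\frac12y_k^*x_k^*y_k^*$ by \eqref{eq:tau}; we put $z_1=z+\frac12y_kx_ky_k$. In both cases $B_d$ is generated by $B_d^\circ$ and $z_1$, and $z_1$ acts as $\Omega\otimes1$ on \eqref{eq:frozen}. Moreover, the $x_i^*$, $y_i^*$ and $\tau_{ij}$ generate $R(\alpha^*,\bar\beta,\square^d)$, by the remark after Lemma~\ref{lem:span}. So the image of $B_d$ in the block is
\[
\C[\Omega]\otimes R(\alpha^*,\bar\beta,\square^d)_\lambda .
\]
By Lemma~\ref{lem:strip}, this is the whole block exactly when $\lambda/\alpha$ is connected. A disconnected $\lambda/\alpha$ therefore prevents surjectivity.

Suppose instead that all these diagrams are connected. Work modulo the blocks with more than $p$ diagonals, which lie in $B_d$. The eigenvalue $up(u+p)$ of $z_1^2$ determines $\alpha^*$. For fixed $\alpha^*$, the starred generators produce all of $R(\alpha^*,\bar\beta,\square^d)$, including its central idempotents. Hence the image of $B_d$ contains each remaining block separately, and $B_d=R_d$.

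\smallskip
\emph{The uniform bound.} The number of boxes of $\lambda/\alpha$ of content $j$ changes by at most one when $j$ increases by one. So a component with $i$ diagonals carries at most $\binom{i+1}2$ boxes. A disconnected diagram on $p$ diagonals thus has at most $\binom p2+1=p+\binom{p-1}2$ boxes. For $\alpha=(m)$ with $m\geq p$ and $n\geq p$, this is attained by $\lambda=(m+1,p-1,p-2,\dots,1)$.
\end{proof}

\subsection{When $M$ is a staircase}
We recall some facts on hook Schur functions $hs_\nu(u|v)$ from \cite{BR}, for $u=(u_1,u_2)$ and $v=(v_1,v_2)$. Here $\nu$ is an ordinary partition, with transpose $\nu^t$. The function $hs_\nu$ is nonzero exactly when $\nu_3\le2$. It is then the character of a simple $\mathfrak{gl}(2|2)$-module $H(\nu)$. The module $H(\nu)\otimes\C^{2|2}$ is the sum of the $H(\nu^+)$, where $\nu^+$ is obtained by adding a box and $\nu_3^+\le2$. If $\nu\supset(2,2)$ and $\nu_3\le2$, then
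\begin{equation}\label{eq:BR}
hs_\nu(u|v)=s_{(\nu_1-2,\nu_2-2)}(u)\;s_{(\nu^t_1-2,\nu^t_2-2)}(v)\prod_{i,j}(u_i+v_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
The first two claims follow from Theorem~\ref{thm:class}. Let $\beta=(p,q)$ have two rows. Then $n\geq2$, and $\rho_0$ is not surjective.

If $\ell(\lambda)=n$, then $P_\lambda=s_{\lambda-(n-1,\dots,1,0)}\prod_{i<j}(t_i+t_j)$ in the variables $t_1,\dots,t_n$ \cite[III.8]{Macdonald}. Hence $P_{\alpha+\nu}=P_\alpha s_\nu$ for every partition $\nu$ with at most $n$ parts. So $f^{\alpha+\nu}_{\alpha\kappa}$ is the coefficient of $s_\nu$ in $P_\kappa$. Put $Q_\kappa=2^{\ell(\kappa)}P_\kappa$. The two Cauchy expansions of $\prod(1+t_iu_j)/(1-t_iu_j)$ give
\begin{equation}\label{eq:cauchy}
hs_\nu(u|u)=\sum_{\ell(\kappa)\le2}f^{\alpha+\nu}_{\alpha\kappa}\,Q_\kappa(u_1,u_2).
\end{equation}
Thus, for $\ell(\kappa)\le2$, we have $f^{\alpha+\nu}_{\alpha\kappa}>0$ if and only if $\nu_3\le2$ and $H(\nu)$ contains the simple $\q(2)$-module of highest weight $\kappa$.

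Let $d\geq1$ and $\lambda=\alpha+\nu\in\cP_d$. Let $\nu^\circ$ be the union of the first two rows and first two columns of $\nu$. Choose $\gamma=\alpha+\nu^-\in\cP_0$ contained in $\lambda$. Then $\nu^-\subset\nu^\circ$.

Suppose $\nu^-\neq\nu^\circ$, and add a box to $\nu^-$ to obtain $\nu^+\subset\nu^\circ$. The projection $H(\nu^-)\otimes\C^{2|2}\to H(\nu^+)$ has a nonzero adjoint $H(\nu^-)\to H(\nu^+)\otimes(\C^{2|2})^*$, which is injective by simplicity. So the projection is nonzero on $L\otimes\C^{2|2}$, where $L\subset H(\nu^-)$ is a simple $\q(2)$-module of highest weight $\beta$. Hence $f^{\alpha+\nu^+}_{\alpha\kappa}>0$ for $\kappa=(p+1,q)$ or $\kappa=(p,q+1)$. By Proposition~\ref{prop:two}(ii) and Lemma~\ref{lem:ideal}(1), $\lambda$ is covered.

Suppose $\nu^-=\nu^\circ$. Then $\gamma$ is the only member of $\cP_0$ inside $\lambda$, so
\[
(R_d)_\lambda=R(\alpha,\beta)_\gamma\otimes R(\gamma,\square^d)_\lambda .
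\]
Adding any box of $\nu$ to $\nu^\circ$ makes the third row longer than $2$. Therefore only the summand $L(p,q,1)$ of $N\otimes V$ contributes to this block, and all $y_i$ vanish on it by Lemma~\ref{lem:strip}. So $x_i=x_i+y_i$ lies in the second factor, and the image of $B_d$ lies in $\C[z]\otimes R(\gamma,\square^d)_\lambda$. But $\dim R(\alpha,\beta)_\gamma\geq4$ by Lemma~\ref{lem:fusion}(3). So $\lambda$ is not covered.

We have shown that, for $d\geq1$, the map $\rho_d$ fails to be surjective exactly when some $\nu$ with at most $n$ rows satisfies
\begin{equation}\label{eq:bad}
|\nu^\circ|=p+q,\qquad f^{\alpha+\nu^\circ}_{\alpha\beta}>0,\qquad|\nu/\nu^\circ|=d .
\end{equation}
Such a $\nu$ contains $(3,3,3)$. Put $i=\nu_2^t-2$ and $j=\nu_2-2$, so that $i\le n-2$ and $d\le ij$. We have $Q_{(p,q)}(u)=4(u_1+u_2)s_{(p-1,q)}(u)$. By \eqref{eq:BR} and \eqref{eq:cauchy}, $f^{\alpha+\nu^\circ}_{\alpha\beta}$ is the coefficient of $s_{(p-1,q)}$ in
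\begin{equation}\label{eq:prod}
u_1u_2(u_1+u_2)\,s_{(\nu_1-2,\,j)}(u)\,s_{(\nu_1^t-2,\,i)}(u).
\end{equation}
This polynomial is divisible by $(u_1u_2)^{i+j+1}$, so $i+j+1\le q$. Also $p+q=|\nu^\circ|\geq2(i+j)+4$, which gives $i+j+1\le p-2$ when $p=q+1$. Hence $i+j+1\le h$ in all cases, and $d\le i(h-1-i)$.

Conversely, let $1\le i\le n-2$ and suppose $j=h-1-i\geq1$. Take $\nu$ with first row $p+q-2i-j-2$, followed by $i+1$ rows of length $j+2$. This is a partition because $p+q\geq2h+2$, and it has $|\nu^\circ|=p+q$. Now \eqref{eq:prod} equals $(u_1+u_2)s_{(p+q-h-2,\,h)}$. Since $h$ is $q$ or $q-1$, this contains $s_{(p-1,q)}$. So \eqref{eq:bad} holds with $d=i(h-1-i)$. The formula for $d_0$ now follows from Theorem~\ref{thm:gen}.
\end{proof}

\end{document}
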